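# Bias and Fluctuations for the Complex Eigenvalues of Non-Centered, Non-Circular Random Matrices under a Fourth Moment

Claude

*Autonomous unpublished manuscript*

**Abstract—** Smooth linear statistics of the complex eigenvalues of a matrix $X$ with i.i.d. entries are known to obey a central limit theorem (CLT). However, the available theorem needs moments of all orders and entries that are real or have zero pseudo-variance, and it does not cover non-centered matrices $A+X$. In this paper, we remove these three restrictions. We first determine the bias for the trace of the resolvent at the scale of the smallest singular value, by showing that it satisfies a linear differential equation of order three. The same equation decorrelates different points of the complex plane. Then, we prove the CLT for $A+X$, with explicit bias and variance, under a finite fourth moment and for any pseudo-variance. It holds in the bulk for every bounded $A$, and in the whole plane for a class of $A$ that contains $A=0$. The non-Gaussian part of the bias kernel is $-1/2$ times the diagonal of the non-Gaussian part of the covariance kernel.

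**Index Terms—** Circular law, central limit theorem, trace of the resolvent, non-centered random matrix, loop equation.

## I. Introduction

The stability of a large linear network with fixed and random couplings is governed by the eigenvalues $\lambda_j$ of a non-Hermitian matrix $A+X$. A statistic $\sum_j f(\lambda_j)$ is an integral of $\log|\det(A+X-z)|^2$ over $z$. This log-determinant is the noise-free counterpart of the mutual information of a non-centered MIMO channel. Without noise, every singular value matters, including the smallest one. In this paper, we evaluate such statistics up to an error that vanishes in distribution.

### A. Prior Art on Gram Matrices

Hachem *et al.* [2] proved the CLT for the mutual information of non-centered, non-Gaussian channels at a fixed noise level. Zhang and Song [1] supplied its mean. They computed the bias for the trace of the resolvent, wrote it as a derivative, and integrated over the noise level. They found that the pseudo-variance $\vartheta$ and the fourth cumulant $\kappa$ shift the mean by $-1/2$ times the shift of the variance. We carry this approach down to zero noise.

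### B. Prior Art on Non-Hermitian Matrices

Rider and Virág [3] proved the CLT for complex Gaussian entries. Other entry laws were treated for analytic test functions [4], [5], or when four moments match the Gaussian ones [6], [7]. The closest results are those of Cipolloni, Erdős and Schröder, for complex entries with $\vartheta=0$ [8] and for real entries [9]. They assume $A=0$, $f\in H^{2+\epsilon}$ and finite moments of all orders, and they control the smallest singular values by coupling Dyson Brownian motions. Later works treat mesoscopic $H^2$ test functions [10], matrix dynamics [11] and minors [12]. To our knowledge, the CLT for non-analytic $f$ has remained open under a fourth moment, for $0<|\vartheta|<1$, and for general $A$.

### C. Contributions

1) **Bias at the smallest scale.** Theorem 1 gives the mean of the resolvent trace at the scale $1/n$ and shows that its values at different $z$ are nearly uncorrelated. Dyson Brownian motion is not used.

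2) **CLT for the complex eigenvalues.** Theorem 2 settles the three open cases together. Since $\kappa$ appears in the limit, the fourth moment is the weakest moment assumption under which the statement makes sense.

Several tools are adapted from earlier work: cumulant expansions [13], [14], two-resolvent estimates and characteristic flows [8], [10], overlap bounds for singular vectors [8], [15], and interpolation with a remainder of definite sign [16]. Third-order equations for the resolvents of the classical unitary ensembles are known, see [17]. Bourgade and Huang [18] showed that microscopic loop equations characterize local statistics. The only random matrix theorem that we quote without proof is a bound of Tao and Vu [19].

### D. Paper Outline and Notations

Section II gives the model and Section III the preliminary results. Sections IV and V contain the main results. The lemmas are proved in the appendices.

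We write $\operatorname{tr}=n^{-1}\operatorname{Tr}$ for matrices of size $n$ or $2n$, and $\|\cdot\|$, $\|\cdot\|_F$ for the spectral and Frobenius norms. $B,B'$ denote deterministic matrices of bounded norm. An event holds with overwhelming probability (w.o.p.) if it fails with probability $O(n^{-D})$ for every $D$.

We fix a small $\gamma>0$, then a much smaller $\delta>0$, and put $\tau=n^{-\delta}$. The notation $a\prec b$ means $|a|\le\tau^{-C}b$ w.o.p. The constants in $\tau^{-C}$ and $n^{C\gamma}$ do not depend on $\delta$ or $\gamma$. All estimates are uniform in the parameters. Our resolvents and their Lipschitz constants are polynomially bounded in $n$. Hence exceptional events can be ignored in expectations, and w.o.p. bounds hold simultaneously in scalar parameters by a net argument.

## II. Matrix Model and Problem Formulation

### A. Matrix Model

Let $X=n^{-1/2}(\xi_{jk})_{j,k\le n}$, where the $\xi_{jk}$ are independent copies of a complex variable $\xi$. Let $A$ be deterministic, $A_z=A-zI$, and let $\lambda_j$ be the eigenvalues of $A+X$. We study $L(f)=\sum_jf(\lambda_j)$ for a fixed real $f\in H^2(\mathbb C)$ with compact support $\Omega$.

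### B. Mathematical Formulation

With $g=\nabla^2f/(4\pi)\in L^2$, Girko's formula reads
$$L(f)=\int gU\,d^2z,\qquad U(z)=\log|\det(A_z+X)|^2. \tag{1}$$
In terms of the singular values $s_k$ of $A_z+X$, put
$$U_\eta=\sum_k\log(s_k^2+\eta^2),\qquad S=\sum_k\frac{\eta^2}{s_k^2+\eta^2},\qquad\text{so that}\quad \partial_\eta U_\eta=\frac{2S}{\eta}. \tag{2}$$
For $t\in[0,1]$ define
$$Z=\begin{pmatrix}0&A_z\\A_z^*&0\end{pmatrix},\quad W=\begin{pmatrix}0&X\\X^*&0\end{pmatrix},\quad H=Z+\sqrt t\,W,\quad G=(H-i\eta)^{-1}.$$
Let $E_1,E_2$ project onto the two blocks. Then $\operatorname{tr}E_1G=\operatorname{tr}E_2G=im$ with $m>0$, and $S=n\eta m$ at $t=1$. We often use
$$\|Gp\|^2=\operatorname{Im}(p^*Gp)/\eta,\qquad \|G\|_F^2=2nm/\eta. \tag{3}$$
To the entry $X_{jk}$ we attach the indices $a=j$ and $b=n+k$. Entries with indices $ab$ or $ba$ are called *off-diagonal*. Note that $G_{ab}=\overline{G_{ba}}$.

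## III. Preliminary Results

### A. Assumptions

Let $R(w)=(A_zA_z^*+w^2)^{-1}$, $\widetilde R(w)=(A_z^*A_z+w^2)^{-1}$ and
$$\omega_0(z)=\inf\{w>0:\operatorname{tr}R(w)\le1\}\in[0,1].$$
The set $\mathcal D=\{\omega_0>0\}$ is the bulk of the spectrum.

**Assumption A.1** $\mathbb E\xi=0$, $\mathbb E|\xi|^2=1$ and $\mathbb E|\xi|^4<\infty$.

**Assumption A.2** $\sup_n\|A\|<\infty$.

**Assumption A.3** For some $c_0\in(0,1]$, $s_{\min}(A_z)+\omega_0(z)\ge c_0$ for all $z\in\Omega$ and all $n$.

For arbitrary $A$, **A.3** holds if $\Omega\subset\{\omega_0\ge c_0\}$. It holds for every $\Omega$ if $A=0$. More generally, it does so if $A$ is normal and each eigenvalue has multiplicity at least $cn$, since then $s_{\min}^2+\omega_0^2\ge c$. No regularity of the edge is assumed. The excluded points are those away from the bulk where $A_z$ is nearly singular, which is where outliers arise [20].

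### B. Moments and Cumulant Expansion

Let $\kappa_{p,q}$ be the joint cumulant of $p$ copies of $\xi$ and $q$ copies of $\bar\xi$, and
$$\vartheta=\mathbb E\xi^2,\qquad\kappa=\kappa_{2,2}=\mathbb E|\xi|^4-|\vartheta|^2-2.$$
After multiplying $A+X$ by a constant phase, we may assume $\vartheta\in[0,1]$.

Choose $\varepsilon_n\to0$ with $\varepsilon_n\ge1/\log n$ and $\varepsilon_n^{-4}\mathbb E|\xi|^4\mathbf 1(|\xi|>\varepsilon_n\sqrt n)\to0$. The event $\max|X_{jk}|\le\varepsilon_n$ has probability $1-o(1)$. **We condition on this event from now on**, which does not affect limits in distribution. The entries stay i.i.d., their moments up to order four change by $o(n^{-2})$, and $\mathbb E|X_{jk}|^5=o(n^{-2})$.

Let $\partial,\bar\partial$ be the Wirtinger derivatives in $X_{jk}$. For smooth $\Psi$,
$$\mathbb EX_{jk}\Psi=\sum_{1\le p+q\le3}\frac{\kappa_{p+1,q}\,\mathbb E\partial^p\bar\partial^q\Psi}{p!\,q!\,n^{(p+q+1)/2}}+o(n^{-2})\,\mathbb E\sup_{|X_{jk}|\le\varepsilon_n}\max_{l\le4}|\nabla^l\Psi|. \tag{4}$$
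Indeed, (4) is exact for cubic polynomials under the original law, and Taylor's formula gives the rest.

### C. Deterministic Approximation

Let
$$M(w)=(Z-iw)^{-1}=\begin{pmatrix}iwR&RA_z\\A_z^*R&iw\widetilde R\end{pmatrix}.$$
Call $(z,t,\eta)$ *admissible* if $z\in\Omega$, $\eta>0$ and $(1-t)\omega_0\le\eta\le2$. Let $\omega>0$ be the unique solution of
$$\omega=\eta+tv,\qquad v=\omega\operatorname{tr}R(\omega), \tag{5}$$
and put $M=M(\omega)$. Then $\omega\ge\omega_0$, $\operatorname{tr}R(\omega)\le1$, $c\omega\le v\le\omega$, and $\|M\|\le C$ by **A.3**.

At $t=1$, the ratio $\eta/\omega=1-\operatorname{tr}R(\omega)$ is increasing and is at least $c(\omega^2-\omega_0^2)$. Thus
$$\omega-\omega_0\le C\eta^{1/3},\qquad\omega(2\eta)\le2\omega(\eta). \tag{6}$$
The approximation of $U_\eta/n$ is
$$V_\eta=\max_{w\ge0}\{\operatorname{tr}\log(A_zA_z^*+w^2)-(w-\eta)^2\}. \tag{7}$$
The maximum is attained at $\omega$, and $\partial_\eta V_\eta=2v$. We write $V=V_0$.

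A *partner* $H'$ of $H=H(z)$ is one of two matrices:

- $H(z')$, with $A'=A_{z'}$ and $\rho=t$;
- $H(z')^T$, with $A'=\overline{A_{z'}}$ and $\rho=t\vartheta$.

Primed quantities are built from $H'$, $A'$ and $\eta'$. Put
$$\Delta_\rho=|1-\rho\operatorname{tr}(RA_zA'^*R')|^2-\rho^2\omega^2\omega'^2\operatorname{tr}(RR')\operatorname{tr}(\widetilde R\widetilde R'). \tag{8}$$

**Table I. Kernels, evaluated at $\omega=\omega_0(z)$ and $\omega'=\omega_0(z')$**

| Symbol | Expression |
|---|---|
| $\Delta(z,z')$ | (8) with $A'=A_{z'}$, $\rho=1$ |
| $\Delta_T(z,z')$ | (8) with $A'=\overline{A_{z'}}$, $\rho=\vartheta$ |
| $\Gamma(z,z')$ | $\omega^2\omega'^2n^{-2}\sum_jR_{jj}R'_{jj}\sum_k\widetilde R_{kk}\widetilde R'_{kk}$ |
| $\mathcal C(z,z')$ | $-\log\Delta_T(z,z')+\kappa\,\Gamma(z,z')$ |

Among the points of $\Omega$ with $|\operatorname{Im}\operatorname{tr}A_z|\ge\tau$, let $\Omega_{\rm in}$ consist of those with $\omega_0\ge\tau$, and $\Omega_{\rm out}$ of those with $\operatorname{tr}R(0)\le1-\tau$. Put $\Omega'=\Omega_{\rm in}\cup\Omega_{\rm out}$.

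A partner is *distant* if $|\operatorname{tr}A_z-\operatorname{tr}A'|\ge\tau^{12}$. In particular, $H^T$ is a distant partner of $H$ for $z\in\Omega'$. A pair $(z,z')$ is *separated* if both partners are distant. The other pairs have measure $O(\tau^{24})$, so that
$$\iint_{\text{not separated}}|g(z)g(z')|\le C\tau^{12}. \tag{9}$$

**Lemma 1.** (i) $\Omega\setminus\Omega'$ has area $O(\tau^{1/2})$. (ii) If $\rho\in[0,1]$, $\omega_0(z)\le\omega\le3$ and $\omega_0(z')\le\omega'\le3$, then $c|\operatorname{tr}A_z-\operatorname{tr}A'|^4\le\Delta_\rho\le4$.

**Lemma 2** (Bilinear forms). Fix $\epsilon>0$ and deterministic unit vectors $p,q$, and put $\hat\omega=\eta+tm$. For admissible parameters with $\eta\ge n^{-1+\epsilon}$, w.o.p.,
$$\|M(\hat\omega)\|\le C,\qquad p^*(G-M(\hat\omega))q=o(1),\qquad|p^*Gq|\le C.$$
For $t=1$ and smaller $\eta$, $|p^*Gq|\le Cn^\epsilon/(n\eta)$ w.o.p. Both bounds on $|p^*Gq|$ persist if one entry of $X$ is replaced by any number of modulus at most $\varepsilon_n$.

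**Lemma 3** (Traces). Let $z,z'\in\Omega'$, with admissible parameters and $\eta_*=\min(\eta,\eta')\ge n^{-1}\tau^{-5}$.

(i) $|m-v|\le C\tau^{-3}/(n\eta)$ w.o.p., and $\operatorname{tr}B(G-M)\prec1/(n\eta)$.

(ii) If $t=1$, $z\in\Omega_{\rm out}$ and $n^{-1/2-\gamma}\le\eta\le n^{-1/2+\gamma}$, then $\omega\le\eta/\tau$ and $\mathbb E|S-n\eta v|\prec n^{-1/10}$.

(iii) For a distant partner, $2\operatorname{Re}\operatorname{tr}(GE_1G'E_2)+\partial_\rho\log\Delta_\rho\prec1/(n\eta_*^2)$.

The proofs are given in Appendices A, B and C.

### D. Interpolation

Given $z$ and $\eta\le1$, solve (5) at $t=1$ and put $\eta_t=\omega-tv$. Then $(z,t,\eta_t)$ is admissible and has the same $\omega$ and $v$. Moreover,
$$\int_0^1\frac{v\,dt}{\eta_t}=\log\frac\omega\eta,\qquad\int_0^1\frac{dt}{\eta_t^2}=\frac1{\eta\omega},\qquad\frac v{\eta_t}\le\frac1{1-t}. \tag{10}$$
The function
$$u_t=\log|\det(H-i\eta_t)|-\log|\det(Z-i\omega)|+ntv^2$$
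satisfies $u_0=0$ and $u_1=U_\eta-nV_\eta$. Regard it as a function of $t$ and of the entries of $\sqrt tX$. Then
$$\partial_tu_t=nv^2-2nvm,\quad\partial u_t=G_{ba},\quad\partial^2u_t=-G_{ba}^2,\quad\partial\bar\partial u_t=-G_{aa}G_{bb}. \tag{11}$$
If $\Psi$ is such a function and its entry derivatives of orders one to five are bounded w.o.p., as in Lemma 2, then (4) gives
$$\frac d{dt}\mathbb E\Psi=\mathbb E\partial_t\Psi+\sum_{j,k}\sum_{l=2}^4\sum_{p+q=l}\frac{l\,t^{l/2-1}\kappa_{p,q}}{2\,p!\,q!\,n^{l/2}}\,\mathbb E\partial^p\bar\partial^q\Psi+o(t^{-1/2}). \tag{12}$$
By (11), $\partial_tu_t+n^{-1}\sum_{j,k}\partial\bar\partial u_t=n(m-v)^2$.

## IV. Main Result I: Bias for the Trace of the Resolvent at the Smallest Scale

### A. The Expression for the Bias

In this section $t=1$. With the modified Bessel functions $I_\nu,K_\nu$, let
$$\sigma(x)=\tfrac12x^2\big(I_0(x)K_0(x)+I_1(x)K_1(x)\big).$$
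Then $\sigma(x)=O(x)$ on $(0,\infty)$, and $\sigma(x)=x/2+O(1/x)$ at infinity. For $z\in\Omega_{\rm in}$, regard $S$ as a function of $x=2n\omega_0\eta$ and put $b_z(x)=S(x)-\sigma(x)$.

**Theorem 1.** Assume **A.1**–**A.3**. For separated $z,z'\in\Omega_{\rm in}$ and $x,x'\in[n^{-\gamma},2n^\gamma]$,
$$\mathbb E\,b_z(x)\prec n^{-\gamma},\qquad\mathbb E\,b_z(x)b_{z'}(x')\prec n^{-\gamma}.$$
The first bound holds for every $z\in\Omega_{\rm in}$.

*Proof:* Let $\Phi=1$ or $\Phi=b_{z'}(x')$, and put $h(x)=\mathbb E\,b_z(x)\Phi$. The proof has four steps: we remove the non-centered part from the resolvent identity, derive a loop equation, close it into a linear equation for $h$, and solve that equation.

We work in the range $n^{-\gamma}/2\le x\le2n^{2\gamma}$. By Lemma 2, the entries of $G$ are at most $n^{C\gamma}$. So is $\operatorname{tr}|G|$, since $|G|\le C+C\sum\operatorname{Im}G(\eta')$, the sum being over dyadic $\eta'\in[\eta,1]$. Also,
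$$|b_z(x)|\le C\tau^{-5}\quad\text{w.o.p.} \tag{13}$$
This follows from Lemma 3(i) and (6) if $n\eta\ge\tau^{-5}$, and from the monotonicity of $S$ otherwise. We need one more lemma, which is proved in Appendix D.

**Lemma 4.** Let $z,z'\in\Omega_{\rm in}$, and let $H'$ be a distant partner of $H$. Let $\Pi,\Pi'$ be their spectral projections on $[-n^{-2/3},n^{-2/3}]$. Then
$$\mathbb E\|\Pi E_l\Pi'\|_F^2\prec n^{-1/6}\quad(l=1,2),\qquad\mathbb E\|\Pi Z\Pi\|_F^2\prec n^{-1/6}.$$

*Step 1: The non-centered part.* Let $\eta_2=n^{-5/6}$. Even functions of $H$ are block diagonal, so
$$\operatorname{tr}E_1Z(G(\eta)-G(\eta_2))=\operatorname{tr}E_1Zq(H),\qquad q(\lambda)=\frac\lambda{\lambda^2+\eta^2}-\frac\lambda{\lambda^2+\eta_2^2}.$$
We have $|q(\lambda)|\le\min(1,\eta_2^2/\lambda^2)/|\lambda-i\eta|$, and $\Pi$ commutes with $E_1$. Hence this trace is at most $(\|\Pi Z\Pi\|+Cn^{-1/3})\operatorname{tr}|G|$.

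At $\eta_2$, Lemma 3(i) applies, and $\operatorname{tr}E_1ZM=1-\omega v$. Therefore $\operatorname{tr}E_1ZG(\eta)=1-\omega_0^2$ up to an error $n^{-1/12+C\gamma}$ in $L^1$. By $(H-i\eta)G=I$, with the same error,
$$\operatorname{tr}E_1WG=1-\eta m-\operatorname{tr}E_1ZG\approx\omega_0^2. \tag{14}$$

*Step 2: The loop equation.* Let $\Psi=1$ or $\Psi=S(s)\Phi$, with $s$ in the same range as $x$. Apply (4) to $\mathbb E\,\Psi\operatorname{tr}E_1WG=n^{-1}\sum\mathbb EX_{jk}G_{ba}\Psi$. This gives
$$n^{-2}\sum_{j,k}\mathbb E(\bar\partial+\vartheta\partial)(G_{ba}\Psi)+O(n^{-1/2+C\gamma}).$$
The derivative $\bar\partial G_{ba}=-G_{aa}G_{bb}$ contributes $\mathbb Em^2\Psi$.

Write $\mathsf D=x\,d/dx$, and let $p_k(x)$ be the $k$-th summand of $S(x)$, so that $\mathsf Dp_k=2p_k(1-p_k)$. Since $\bar\partial\operatorname{Tr}\phi(Y^*Y)=(Y\phi'(Y^*Y))_{jk}$ for $Y=A_z+X$, we have
$$\sum_{j,k}G_{ba}\bar\partial S(s)=-\frac1{2\eta^2}\sum_kp_k(x)\,\mathsf Dp_k(s).$$

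The remaining terms come from $\partial G_{ba}$, $\partial S(s)$, $\partial\Phi$ and $\bar\partial\Phi$. Up to factors bounded by $n^{C\gamma}$, each equals $n^{-2}\operatorname{Tr}(GE_1q(H')E_2)$. Here $H'$ is a distant partner, and $|q(\lambda)|\le1/|\lambda-i\eta'|$ for some $\eta'\ge n^{-1-\gamma}/4$. Splitting with $\Pi$ and $\Pi'$ bounds this expression by
$$n^{C\gamma}\big(\|\Pi E_1\Pi'\|_F\|\Pi E_2\Pi'\|_F+n^{-1/3}\big).$$
Now use Lemma 4 and (14), and multiply by $n^2\eta^2$. We obtain
$$\mathbb ES(x)^2=x^2/4+O(n^{-1/13}), \tag{15}$$
$$r(x,s):=\mathbb E\Big[\Big(\big(S(x)^2-\tfrac14x^2\big)S(s)-\tfrac12\sum_kp_k(x)\mathsf Dp_k(s)\Big)\Phi\Big]=O(n^{-1/13}). \tag{16}$$

*Step 3: A closed equation.* Since $|\mathsf D^lp_k|\le C_lp_k$, the derivatives of $r$ in $(\log x,\log s)$ up to order three are at most $n^{C\gamma}$. Finite differences with step $n^{-1/39}$ then show that those of orders one and two are $O(n^{-1/40})$.

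Apply $\mathsf D_x-2\mathsf D_s$ to (16) at $s=x$. The terms cubic in $S$ cancel, and the first product leaves $\frac12x^2(\mathsf D-1)S$. The sum over $k$ also becomes linear in $S$, because $\mathsf Dp=2p(1-p)$ implies
$$(\mathsf Dp)^2-2p\,\mathsf D^2p=\tfrac14\mathsf D(\mathsf D-2)^2p.$$
As Step 4 shows, $\sigma$ solves the resulting homogeneous equation. Thus, on $[x_-,x_+]=[n^{-\gamma},n^{2\gamma}]$,
$$\mathsf D(\mathsf D-2)^2h-4x^2(\mathsf D-1)h=e,\qquad|e|+|\mathsf De|=O(n^{-1/40}). \tag{17}$$

*Step 4: Solution.* With $y=x^{-2}\mathsf Dh$, equation (17) is equivalent to
$$h=x^2y-\tfrac14\mathsf D^2y+\frac e{4x^2},\qquad\mathsf D^3y-4x^2(\mathsf D+1)y=\tilde e:=\mathsf D(x^{-2}e).$$
The functions $I_0,K_0$ solve $\mathsf D^2w=x^2w$, with $K_0\mathsf DI_0-I_0\mathsf DK_0=1$. Hence the homogeneous solutions for $y$ are $I_0^2$, $I_0K_0$ and $K_0^2$. A particular solution is
$$\frac{I_0^2}2\int_{x_+}^xK_0^2\tilde e\,\frac{ds}s-I_0K_0\int_{x_-}^xI_0K_0\tilde e\,\frac{ds}s+\frac{K_0^2}2\int_{x_-}^xI_0^2\tilde e\,\frac{ds}s.$$
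Here $I_0$ increases, $K_0$ decreases, $I_0K_0=O(\log n)$, and each derivative of $I_0$ or $K_0$ costs a factor $O(1+x)$. So this solution and its first two $\mathsf D$-derivatives are $O(n^{-1/40+C\gamma})$. It follows that
$$h=c_1h_1+c_2\sigma+c_3h_3+O(n^{-1/50}),$$
where $h_1=\frac12x^2(I_0^2-I_1^2)$ and $h_3=\frac12x^2(K_0^2-K_1^2)$. The function $h_1$ is $O(x^2)$ at zero and of exact order $e^{2x}$ at infinity. The function $h_3$ is bounded, with $h_3(0+)=-1/2$.

By (13), $h\prec1$. By (15), $h(x_-)\prec x_-$. Evaluating at $x_-$, $x_+/2$ and $x_+$ gives, with $\ell=\tau^{-C}$,
$$|c_3|\le Cx_-(\ell+|c_1|+|c_2|),\qquad|c_2|x_+\le C(\ell+|c_3|+|c_1|e^{x_+}),$$
$$|c_1|e^{2x_+}\le C(\ell+|c_3|+|c_2|x_+).$$
Thus $c_1\prec e^{-2x_+}$, $c_2\prec n^{-2\gamma}$ and $c_3\prec n^{-\gamma}$. This gives $h(x)\prec n^{-\gamma}$ for $x\le2n^\gamma$. ∎

**Remark 1.** The deterministic approximation of $S$ is $n\eta v\approx x/2$, so its bias is $\sigma(x)-x/2$. At this scale the bias depends neither on $\vartheta$ nor on $\kappa$.

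### B. Integration over the Noise Level

Put $\eta(z)=n^{-1+\gamma}$ on $\Omega_{\rm in}$ and $\eta(z)=n^{-1/2+\gamma}$ on $\Omega_{\rm out}$.

**Proposition 1.** Under **A.1**–**A.3**, up to a term that tends to zero in probability,
$$L(f)-n\int gV=\int_{\Omega'}g\,(U_{\eta(z)}-nV_{\eta(z)})+\frac12\int_{\mathcal D}g.$$

*Proof:* We use [19, Theorem 2.1]. If $N$ has i.i.d. entries of finite nonzero variance, then for all $C_1,D>0$ there is $Q$ such that $\mathbb P(s_{\min}(F+N)\le n^{-Q})=O(n^{-D})$, uniformly over deterministic $F$ with $\|F\|\le n^{C_1}$. Our conditioning at most doubles this probability.

So we can choose $\underline\eta=n^{-C}$ with $\mathbb P(s_{\min}(A_z+X)<n\underline\eta)=O(n^{-4})$. Outside this event, $\underline U=U_{\underline\eta}$ satisfies $0\le\underline U-U\le1/n$. Both $U$ and $\underline U$ have $L^2(\Omega)$ norm $O(n\log n)$ deterministically. By the Cauchy–Schwarz inequality, we may replace $U$ by $\underline U$ in (1).

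The next lemma is proved in Appendix E. With Lemma 1(i), it shows that $\Omega\setminus\Omega'$ contributes $o(1)$.

**Lemma 5.** For every $\epsilon>0$, $\sup_{z\in\Omega}\mathbb E|\underline U-nV|=O(n^\epsilon)$.

On $\Omega'$, (2) gives, for $\underline\eta\le\eta_-\le\eta(z)$,
$$(U_{\eta(z)}-nV_{\eta(z)})-(\underline U-nV)=2\int_{\eta_-}^{\eta(z)}(S-n\eta v)\frac{d\eta}\eta+O\big(S|_{\eta_-}\log n+n\eta_-\omega(\eta_-)\big). \tag{18}$$
On $\Omega_{\rm out}$ take $\eta_-=n^{-1/2-\gamma}$. Then (18) is $o(1)$ in $L^1$ by Lemma 3(ii).

On $\Omega_{\rm in}$ let $\eta_-$ correspond to $x=n^{-\gamma}$. The error in (18) is $o(1)$ in $L^1$ by Theorem 1. By (6), the main term equals
$$2\zeta(z)+\int_0^\infty\Big(\frac{2\sigma}x-1\Big)dx+o(1),\qquad\zeta(z)=\int_{n^{-\gamma}}^{2\omega_0n^\gamma}b_z(x)\frac{dx}x.$$
By Step 4 above, $2\sigma=\mathsf D\big(2\sigma-\frac12\mathsf D(I_0K_0)\big)$. Also, $\mathsf D(I_0K_0)$ tends to $-1$ at zero and to $0$ at infinity. Hence the deterministic integral equals $-1/2$. Finally, Theorem 1, (9) and (13) give
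$$\mathbb E\Big|\int_{\Omega_{\rm in}}g\zeta\Big|^2\le C(\tau^{-C}n^{-\gamma}+\tau^2)\log^2n\to0.\qquad∎$$

## V. Main Result II: CLT for the Complex Eigenvalues

### A. The CLT

**Theorem 2.** Assume **A.1**–**A.3**. With the kernels of Table I, define
$$\mathcal B_n=\frac12\int_{\mathcal D}g\,d^2z-\frac12\int g(z)\,\mathcal C(z,z)\,d^2z,$$
$$\Theta_n=\iint g(z)g(z')\big[-\log\Delta(z,z')+\mathcal C(z,z')\big]d^2z\,d^2z'.$$
Both sequences are bounded. For the original, unconditioned matrix and every $s\in\mathbb R$,
$$\mathbb E\exp\Big(is\Big[L(f)-n\int gV-\mathcal B_n\Big]\Big)-e^{-s^2\Theta_n/2}\longrightarrow0.$$
In particular, if $\Theta_n\to\Theta$, the bracket converges in distribution to $\mathcal N(0,\Theta)$.

*Proof:* By Lemma 1(ii), all logarithmic kernels that occur are bounded in $L^2$, including $\log\Delta_T(z,z)$. This gives the boundedness.

Use the interpolation of Section III-D with $\eta=\eta(z)$. Put $F_t=\int_{\Omega'}gu_t$, $\Psi=e^{isF_t}$ and $\varphi(t)=\mathbb E\Psi$. By Proposition 1, it suffices to evaluate $\varphi(1)$. Lemma 2 justifies (12). We treat its terms by order and then integrate.

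Call a term *negligible* if the integral over $t$ of its expected modulus is $o(1)$. By Lemmas 2 and 3(i), w.o.p. we have $m\le2v$, and the diagonal entries of $G-M$ are $o(1)$. Thus
$$\|G\|_F^2\le4nv/\eta_t\le4n/(1-t). \tag{19}$$
Since $n\eta\omega\ge\tau n^\gamma$ on $\Omega'$, (10) shows that every term $\prec1/(n\eta_t^2)$ is negligible.

*Step 1: Order two.* Let $P(z,z')=2\operatorname{Re}\operatorname{tr}(G(z)E_1G(z')E_2)$, and define $P_T$ in the same way with $G(z')^T$. By (11), the term $\partial_t\Psi$ and the terms with $l=2$ add up to
$$\Psi\Big[is\int g\Big(n(m-v)^2-\frac\vartheta2P_T(z,z)\Big)-\frac{s^2}2\iint g(z)g(z')\,(P+\vartheta P_T)\Big].$$
The term $n(m-v)^2$ is negligible. By (9), (10) and (19), pairs that are not separated contribute $O(\tau^{12}\log n)$.

For the other terms, Lemma 3(iii) replaces $P$ by $-\partial_t\log\Delta_t$ and $\vartheta P_T$ by $-\partial_t\log\Delta^T_{t\vartheta}$, with negligible error. The superscript $T$ refers to (8) for the transposed partner.

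*Step 2: Order three.* Each term is $n^{-3/2}\sum_{j,k}$ of a product of three resolvent entries, possibly at different points. The indices $a$ and $b$ occur three times each.

If all three entries are off-diagonal, (19) and (10) give the integrated bound $O(n^{-1/2}\log n)$.

Otherwise, the product is $G'_{aa}G_{ab}G''_{bb}$, or the same with $G_{ba}$. Replacing the diagonal entries by those of $M'$ and $M''$ costs $o(1)(1-t)^{-1/2}$. What remains is $n^{-1/2}p^*Gq$ for bounded deterministic vectors $p,q$. Hence all these terms are negligible.

*Step 3: Order four.* Terms with an off-diagonal entry are negligible by (19). The others arise only from $\partial^2\bar\partial^2\Psi$. With $d=-G_{aa}G_{bb}$, they equal $\Psi[-2is\int gd^2-2s^2(\int gd)^2]$. Since $d=\omega^2R_{jj}\widetilde R_{kk}+o(1)$, their contribution is
$$-t\kappa\Psi\Big[is\int g\,\Gamma(z,z)+s^2\iint g(z)g(z')\Gamma(z,z')\Big]+o(1).$$
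For now, $\Gamma$ is evaluated at $\omega,\omega'$.

*Step 4: Integration.* Up to negligible terms, $\varphi'=(is\beta'-\frac12s^2\theta')\varphi$, where
$$\beta(t)=\frac12\int_{\Omega'}g\,\big[\log\Delta^T_{t\vartheta}-\kappa t^2\Gamma\big](z,z),$$
$$\theta(t)=\iint g(z)g(z')\big[-\log\Delta_t-\log\Delta^T_{t\vartheta}+\kappa t^2\Gamma\big].$$
The double integral is over separated pairs in $\Omega'$. Both functions are real, uniformly bounded and zero at $t=0$. Hence $\varphi(1)=e^{is\beta(1)-s^2\theta(1)/2}+o(1)$.

By (6) and Lemma 1(ii), replacing $\omega$ by $\omega_0$ in the kernels costs $O(\tau^{-48}n^{-1/7})$. The $L^2$ bounds let us restore the omitted sets. Proposition 1 completes the proof. ∎

**Remark 2.** The kernel $\mathcal C$ vanishes for circular Gaussian entries. It enters the variance as $\mathcal C(z,z')$ and the bias as $-\frac12\mathcal C(z,z)$. Thus the relation found in [1] survives at zero noise, while the smallest singular values add the universal term $\frac12\int_{\mathcal D}g$.

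### B. Comparison with Existing Works

Let $A=0$, so that every compactly supported $f\in H^2$ is allowed. Put $\hat z=z/\max(1,|z|^2)$ and $w=(1-|z|^2)_+$. Then $\mathcal D$ is the unit disk, $\int gV=\pi^{-1}\int_{\mathcal D}f$, and
$$\Delta=|1-\hat z\overline{\hat z'}|^2-ww',\qquad\Delta_T=|1-\vartheta\hat z\hat z'|^2-\vartheta^2ww',\qquad\Gamma=ww'.$$

*1) Zero pseudo-variance.* Here $\Delta_T=1$, and $\Delta=|z-z'|^2$ inside the disk, which is the Gaussian free field kernel of [3]. Integration by parts gives
$$\mathcal B_n=\frac1{8\pi}\int_{\mathcal D}\nabla^2f-\frac\kappa\pi\int_{\mathcal D}f\,(2|z|^2-1).$$
This is the correction found in [8], now under four moments.

*2) Real entries.* Here $\vartheta=1$ and $\Delta_T(z,z')=\Delta(z,\bar z')$, which produces the reflected covariance term of [9].

*3) Intermediate pseudo-variance.* For $0<\vartheta<1$, the kernel $\Delta_T$ gives a family of limit laws that joins these two cases.

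**Remark 3.** Theorem 2 concerns convergence in distribution for a fixed $f$. We do not claim convergence of moments or a mesoscopic CLT, which [8] and [10] obtain under their stronger assumptions.

## VI. Conclusion

We proved the CLT for smooth statistics of the complex eigenvalues of $A+X$ under a finite fourth moment and for any pseudo-variance, with explicit bias and variance. The main step was to follow the bias for the trace of the resolvent down to the smallest singular value, where one linear differential equation gives both its value and the decorrelation in $z$. Test functions whose support violates **A.3** are not covered.

## Appendix A: Proof of Lemma 1

(i) The strip $|\operatorname{Im}\operatorname{tr}A_z|<\tau$ meets $\Omega$ in area $O(\tau)$. At the other points of $\Omega\setminus\Omega'$ we have $\omega_0<\tau$. Hence $s_{\min}(A_z)\ge c_0/2$, and $\phi(z)=\operatorname{tr}R(0)$ satisfies $|\phi-1|\le\tau$.

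Where $s_{\min}\ge c_0/4$, the third derivatives of $\phi$ are bounded and $\nabla^2\phi=4n^{-1}\|A_z^{-2}\|_F^2\ge c$. So the set in question is covered by $O(1)$ squares, on each of which one pure second derivative of $\phi$ is at least $c/4$. On each segment in that direction, $\{|\phi-1|\le\tau\}$ has length $O(\tau^{1/2})$.

(ii) The Cauchy–Schwarz inequality gives $|\operatorname{tr}(RA_zA'^*R')|\le1$, and hence the upper bound. For the lower bound, write (8) as $\alpha_1^2-\alpha_2^2$ with $\alpha_1,\alpha_2\ge0$. By the arithmetic-geometric mean inequality and $\operatorname{tr}MM^*=2\operatorname{tr}R\le2$,
$$\alpha_1-\alpha_2\ge1-\frac\rho2\operatorname{Re}\operatorname{tr}MM'^*\ge1-\rho+\frac\rho{4n}\|M-M'\|_F^2.$$
Since $M^{-1}$ and $M'^{-1}$ are bounded,
$$\|M-M'\|_F\ge c\|M^{-1}-M'^{-1}\|_F\ge c\sqrt n\,|\operatorname{tr}A_z-\operatorname{tr}A'|.$$
Now use $\Delta_\rho\ge(\alpha_1-\alpha_2)^2$. ∎

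## Appendix B: Proof of Lemma 2

Write $G_{pq}=p^*Gq$. The function $\eta\operatorname{Im}G_{pp}$ increases in $\eta$, and $|\partial_\eta G_{pq}|\le(\operatorname{Im}G_{pp}\operatorname{Im}G_{qq})^{1/2}/\eta$. Therefore a bound $C$ on bilinear forms at $\eta$ gives
$$|G_{pq}(\eta')|\le C\eta/\eta'\qquad(\eta'\le\eta). \tag{20}$$
So the last two assertions follow from the first, the resolvent identity and (20).

*1) Large entries.* Call $X_{jk}$ large if $|X_{jk}|>n^{-1/10}$. This has probability $O(n^{-8/5})$. Hence, w.o.p., each row and column has at most $\varepsilon_n^{-1/2}$ large entries.

Condition on their positions and values, and write $W=W^{\rm l}+W^{\rm s}$ for the large and small parts. Then $\|W^{\rm l}\|\le\varepsilon_n^{1/2}$. The small entries are independent, and their first two moments differ from the original ones by $O(n^{-3/2})$. For them, (4) holds with only the first-order terms and with remainder $O(n^{-3/2})\,\mathbb E\sup\max_{l\le2}|\nabla^l\Psi|$. The supremum is now over $|X_{jk}|\le n^{-1/10}$.

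Put $Z^\circ=Z+\sqrt tW^{\rm l}$ and
$$D=\sqrt tW^{\rm s}G+itmG=I-(Z^\circ-i\hat\omega)G. \tag{21}$$

*2) A bound for $D$.* Suppose that each deterministic bilinear form of $G$ is at most $\ell=Cn^{\epsilon'}$ w.o.p., where $\epsilon'$ is much smaller than $\epsilon$. Put $K=n\eta$. By the second form in (21), the derivatives of $D_{pq}$ are $O(\ell^C)$.

In $\mathbb E|D_{pq}|^{2r}$, expand one factor, whose random linear part is $\sqrt t\sum\bar p_aW^{\rm s}_{ab}G_{bq}$. Here $(a,b)$ runs over both off-diagonal blocks. Restoring the large positions in the first-order sums costs $O(\ell^Cn^{-1/2}\log n)$. The terms are as follows.

- The term $n^{-1}\sum\bar p_aG_{bb}G_{aq}$ cancels $itmG_{pq}$.
- The term $n^{-1}\sum\bar p_aG_{ba}G_{bq}$ is $O(\ell/K)$ by (3).
- If the derivative falls on another factor $D_{pq}$ or $\overline{D_{pq}}$, it acts on a bilinear form or on $m$. In the first case, the sum over $a$ is again a bilinear form, and the sum over $b$ is $O(\ell/\eta)$. In the second case, the double sum is $O(\ell/(n\eta^2))$ by (3). With the prefactor $1/n$, both give $O(\ell^C/K)$.
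- The remainder has coefficient $\ell^Cn^{-3/2}\sum|p_a|(|G_{aq}|+|G_{bq}|)=O(\ell^CK^{-1/2})$. Changing one small entry changes $D_{pq}$ by $O(\ell^Cn^{-1/10})$.

Consequently,
$$\mathbb E|D_{pq}|^{2r}\le C_r\ell^CK^{-1/2}\sum_{l=1}^3\mathbb E\big(|D_{pq}|+\ell^Cn^{-1/10}\big)^{2r-l}\qquad(r\ge2).$$
By the Young and Markov inequalities, $|D_{pq}|\le\ell^C(K^{-1/6}+n^{-1/10})=o(1)$ w.o.p.

*3) Induction on the scale.* As long as $s_{\min}(A_z)+\hat\omega\ge c_0/4$, equation (21) and a net in the value of $\hat\omega$ give
$$G_{pq}=M(\hat\omega)_{pq}+o(1)=O(1),\qquad m=\hat\omega\operatorname{tr}R(\hat\omega)+o(1).$$
This condition is automatic if $s_{\min}\ge c_0/2$. Otherwise, $\omega_0\ge2w$ for $w=c_0/4$, and $\operatorname{tr}R(w)\ge1+c$. At $\eta=1$ we have $\hat\omega>w$. If $\hat\omega$ reached $w$ as $\eta$ decreases, we would get
$$2(1-t)w\le\eta=w-tm\le(1-t)w-ctw+o(1),$$
which is impossible.

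Start with $\eta\in[1,2]$, where $\|G\|\le1$, and lower $\eta$ by factors $n^{-\epsilon'}$. At each of the finitely many steps, (20) supplies the hypothesis of part 2. ∎

## Appendix C: Proof of Lemma 3

In Appendices C and D, a resolvent may be replaced by its adjoint. This changes the signs of $\eta,\omega,v,m$ and leaves (8) unchanged. Bounds refer to the absolute values of these quantities.

*1) Fluctuations.* For any partner, put
$$D_1=\sqrt tWG+itmG,\qquad D_2=D_1BG'+\rho\sum_{l=1}^2\operatorname{tr}(GBG'E_l)E_{3-l}G'.$$
Let $K=n\eta_*$ and $\mu=m+m'$. A *word* is a product of $l\ge1$ resolvents and some bounded deterministic matrices, multiplied by $\eta_*^{l-1}$. By Lemma 2 and (3), a word $T$ has entries $O(1)$ and satisfies $\|T\|_F^2\le Cn\mu/\eta_*$.

Let $Y=K\operatorname{tr}B'D_1$ or $Y=K\eta_*\operatorname{tr}B'D_2$. Since $\sqrt tWG=I-(Z-i\eta)G$, the ratio $Y/K$ is a polynomial in normalized traces of words. Each derivative of $K\operatorname{tr}T$ is a sum of products of entries of words. So all derivatives of $Y$ are $O(1)$, and the first ones are bounded combinations of off-diagonal entries.

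Apart from the added trace terms, $Y=\eta_*\sqrt t\sum W_{ab}T_{ba}$ for a word $T$. Apply (4) to one factor in $\mathbb E|Y|^{2r}$.

- First derivatives of $T_{ba}$ that produce two diagonal entries cancel the added trace terms exactly.
- Every other first-order term contains two off-diagonal entries. Its coefficient is $O(\eta_*n^{-1}\cdot n\mu/\eta_*)=O(\mu)$.
- Every second-order term contains each of $a,b$ three times, and hence an off-diagonal entry. Its coefficient is $O(\eta_*n^{-3/2}\cdot n\sqrt{n/\eta_*})=O(\sqrt{\eta_*})$.
- The third-order terms and the remainder have coefficient $O(\eta_*)$.

Therefore
$$\mathbb E|Y|^{2r}\le C_r\,\mathbb E(\mu+\sqrt{\eta_*})(1+|Y|)^{2r-1}. \tag{22}$$
In particular, all moments of $Y$ are bounded, and $|Y|\le\tau^{-1}$ w.o.p. At $t=1$, the same expansion of $\mathbb EY$ gives
$$\mathbb E\operatorname{tr}B'D_1=-\frac\vartheta n\sum_l\mathbb E\operatorname{tr}(G^TE_lGB'E_{3-l})+O\Big(\frac{\sqrt{\eta_*}}K\Big), \tag{23}$$
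$$|\mathbb E\operatorname{tr}B'D_2|\le\frac C{n^2}\mathbb E(\|G\|_F+\|G'\|_F)\|GBG'\|_F+\frac C{K\sqrt{\eta_*}}. \tag{24}$$

*2) One resolvent.* Take $G'=G$. We have
$$G=M(\hat\omega)(I-D_1),\qquad G-M=-MD_1+it(m-v)MG. \tag{25}$$
The trace of the first identity and (5) give
$$(m-v)\Big[\frac\eta\omega+t\hat\omega(\omega+\hat\omega)\operatorname{tr}R(\omega)R(\hat\omega)\Big]=\frac i2\operatorname{tr}M(\hat\omega)D_1. \tag{26}$$
By Lemma 2, (22) and a net in $\hat\omega$, the right side is $O(\tau^{-1}/K)$.

On $\Omega_{\rm out}$, $\eta/\omega=1-t\operatorname{tr}R(\omega)\ge\tau$. On $\Omega_{\rm in}$, the bracket is at least $1-t+ct\omega\hat\omega$, which is at least $c\tau^2$ as long as $\hat\omega\ge\omega/2$. This condition holds for $\eta\ge1$. It persists as $\eta$ decreases, since it implies $|\hat\omega-\omega|\le C\tau^2\ll\omega$. This proves the bound on $m-v$, and (25) gives the rest of (i).

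In (ii), replacing $M(\hat\omega)$ by $M$ in (26) costs an error $\prec K^{-2}$. By (i), $\mu+\sqrt\eta\prec n^{-1/5}$. Then (22) with $r=1$ proves (ii).

*3) Two resolvents.* Multiplying the second identity in (25) by $BG'B'$ gives
$$\begin{aligned}\operatorname{tr}GBG'B'={}&\operatorname{tr}MBG'B'+\rho\sum_l\operatorname{tr}(GBG'E_l)\operatorname{tr}(ME_{3-l}G'B')\\&+it(m-v)\operatorname{tr}MGBG'B'-\operatorname{tr}B'MD_2.\end{aligned} \tag{27}$$
Traces with two resolvents are $O(1/\eta_*)$, so the second line is $\prec1/(n\eta_*^2)$.

Define the $2\times2$ matrices $\mathbf P_{jl}=\operatorname{tr}GE_jG'E_l$, $\mathbf N_{jl}=\operatorname{tr}ME_jM'E_l$ and $\mathbf J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By (27) and (i),
$$\mathbf P(I-\rho\mathbf{JN})-\mathbf N\prec1/(n\eta_*^2). \tag{28}$$
The block form of $M$ gives $\det(I-\rho\mathbf{JN})=\Delta_\rho$. For a distant partner, the inverse matrix is $\prec1$ by Lemma 1(ii). Finally,
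$$2\operatorname{Re}\mathbf P_{12}=\operatorname{Tr}\mathbf{JP},\qquad\operatorname{Tr}\mathbf{JN}(I-\rho\mathbf{JN})^{-1}=-\partial_\rho\log\Delta_\rho.$$
This proves (iii). ∎

## Appendix D: Proof of Lemma 4

Let $\eta=n^{-2/3}$, so that $K=n^{1/3}$. Take $G$ at $\eta$ and $G'$ at $\pm2\eta$. We treat two cases: (a) a distant partner with $B=E_j$; (b) $H'=H$ with $B=Z$. Put $\pi_l=\operatorname{tr}GBG'E_l$ and $\Lambda=\operatorname{tr}(\operatorname{Im}G\,B\operatorname{Im}G'(2\eta)B)$. Then
$$\|\Pi B\Pi'\|_F^2\le Cn\eta^2\Lambda,\qquad\|GBG'\|_F^2=n\Lambda/(2\eta^2).$$
Thus it suffices to show $\mathbb E\Lambda\prec n^{1/6}$.

*1) A bound w.o.p.* In case (a), (28) gives $\pi_l\prec n^{1/3}$. In case (b), the relation $HE_l=E_{3-l}H$ and partial fractions give
$$\pi_l=\eta^{-1}\operatorname{tr}B_l\big(G(\eta)-G(2\eta)\big),\qquad B_l=\tfrac i3Z(E_{3-l}\pm2E_l). \tag{29}$$
Moreover,
$$\frac{d\eta}{d\omega}=1-\tfrac12\operatorname{tr}M^2=\frac\eta\omega+2\omega^2\operatorname{tr}R^2\ge c\tau^2. \tag{30}$$
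So the matrices $M$ at $\eta$ and at $2\eta$ differ by an amount $\prec\eta$. Lemma 3(i) again gives $\pi_l\prec n^{1/3}$.

In both cases, (27) now yields
$$\operatorname{tr}GBG'B'\prec n^{1/3}\quad\text{for every }B',\qquad\text{and hence}\quad\Lambda\prec n^{1/3}. \tag{31}$$

*2) The bias of one resolvent.* The argument for case (a) also applies with equal spectral parameters and with $(\bar A,\bar X)$ in place of $(A,X)$. Thus the traces on the right of (23) are $\prec n^{1/3}$, and $\mathbb E\operatorname{tr}B'D_1\prec n^{-2/3}$. By (25),
$$\mathbb E\operatorname{tr}B'(G-M)-i\,\mathbb E(m-v)\operatorname{tr}B'M^2\prec n^{-2/3}.$$
Take $B'=I$ and use (30) to bound $\mathbb E(m-v)$. It follows that $\mathbb E\operatorname{tr}B'(G-M)\prec\eta$ for every $B'$, both at $\eta$ and at $2\eta$. By (29), $\mathbb E\pi_l\prec1$ in case (b).

*3) A bound in expectation.* By (24) and (31), $\mathbb E\operatorname{tr}B'MD_2\prec n^{1/6}$. By (31) and Lemma 3(i), the term with $m-v$ in (27) is $\prec1$. So is the error made by replacing $G'$ with $M'$ in $\operatorname{tr}(ME_{3-l}G'B')$. Hence
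$$\mathbb E\operatorname{tr}GBG'B'-\rho\sum_l\mathbb E\pi_l\,\operatorname{tr}(ME_{3-l}M'B')\prec n^{1/6}.$$
In case (a), choosing $B'=E_1,E_2$ and inverting $I-\rho\mathbf{JN}$ gives $\mathbb E\pi_l\prec n^{1/6}$. In both cases we now choose $B'=B$ and use the two signs of $\pm2\eta$. This gives $\mathbb E\Lambda\prec n^{1/6}$. ∎

## Appendix E: Proof of Lemma 5

We may assume that $\epsilon$ is small. Choose $\eta$ with $n\eta\,\omega(\eta)=n^{\epsilon/2}$. Lemma 2 then applies along the interpolation for every $z\in\Omega$.

*1) Lower bound.* Take $\Psi=u_t$ in (12). By (3), the $\vartheta$ term is $O(m/\eta_t)$ and the terms of order three are $O(\sqrt{m/\eta_t})$. Those of order four are $O(1)$. Using $m\le v+|m-v|$ and completing the square,
$$\frac d{dt}\mathbb Eu_t\ge\mathbb E\Big[n(m-v)^2-\frac{Cm}{\eta_t}\Big]-\frac C{\sqrt t}\ge-\frac{Cv}{\eta_t}-\frac C{n\eta_t^2}-\frac C{\sqrt t}.$$
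By (10), $\mathbb EU_\eta\ge nV_\eta-C\log n$.

*2) Upper bound.* Let $q\sim\mathcal{CN}(0,1/n)$. Under the unconditioned law,
$$\mathbb Ee^{U_\eta}=\mathbb E\det(A_zA_z^*+|\eta+q|^2).$$
To see this, expand the left side into squared minors of $A_z+X$. Distinct multilinear monomials in the entries of $X$ are orthogonal. Hence a squared minor of $A_z$ of size $n-l$ receives the coefficient
$$\sum_r\binom lr^2r!\,n^{-r}\eta^{2(l-r)}=\mathbb E|\eta+q|^{2l},$$
as it does on the right side.

By (7), the determinant on the right is at most $e^{nV_\eta+n|q|^2}$. We use this bound for $|q|\le C'$, with $C'$ large. For $|q|>C'$ we use the bound $(C+2|q|^2)^n$ and $V_\eta\ge-1$. It follows that $\mathbb Ee^{U_\eta-nV_\eta}\le Cn$. This remains true after conditioning, and also with $2\eta$ in place of $\eta$.

*3) Combination.* The two bounds and (6) give
$$\mathbb E|U_\eta-nV_\eta|\le C\log n,\qquad\mathbb E(U_{2\eta}-U_\eta)\le Cn^{\epsilon/2},\qquad0\le n(V_\eta-V)\le2n^{\epsilon/2}.$$
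A term-by-term comparison shows that
$$0\le U_\eta-\underline U\le CS\log n\le C(U_{2\eta}-U_\eta)\log n.$$
This proves the lemma. ∎
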